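\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Sal}{\mathrm{Sal}}
\newcommand{\Ssq}{\mathrm{Sal}^{sq}}
\newcommand{\nsq}{n^{sq}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\df}[1]{\langle #1\rangle}

\begin{document}

\title[Orbifolds realizing all Salem numbers of a given degree]{On arithmetic hyperbolic orbifolds realizing all Salem numbers of a given degree}
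\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one arithmetic hyperbolic $6$-orbifold has a closed geodesic of length $\log\lambda$ for every Salem number $\lambda$ of degree at most $4$, and that a $5$-orbifold suffices for the square-rootable ones. For every even degree not congruent to $6$ modulo $8$, we determine the least dimension of an arithmetic orbifold of the first type realizing all Salem numbers of that degree, and likewise for the square-rootable ones. We also characterize the sets of Salem numbers realized by a single classical arithmetic group over $\Q$. In degrees congruent to $6$ modulo $8$ this gives an obstruction, which forces larger dimensions and, under Schinzel's Hypothesis H, excludes every dimension.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Salem number} we mean an algebraic integer $\lambda>1$ that is conjugate to $\lambda^{-1}$ and whose remaining conjugates, if any, have modulus $1$. A group $\Gamma<\Isom(\HH^n)$, or the orbifold $\Gamma\backslash\HH^n$, \emph{realizes} $\lambda$ if some loxodromic element of $\Gamma$ has translation length $\log\lambda$. Emery, Ratcliffe and Tschantz \cite{ERT} proved that the Salem numbers are exactly the numbers realized by classical arithmetic groups of the first type. Their group depends on $\lambda$, and D\'oria and Murillo asked whether it can be made to depend only on the degree.

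\begin{question}[\cite{DM}]
Given $m$, does some classical arithmetic group of the first type over $\Q$ realize every Salem number of degree at most $2m$?
\end{question}

Write $\Sal_m$ for the set of Salem numbers of degree $2m$, and $\Ssq_m$ for the subset of those that are square-rootable over $\Q$ (see Section~\ref{sec:salem}). The main theorem of \cite{DM} provides a $6$-orbifold realizing $\Sal_1\cup\Ssq_2$. Our first result improves it in two ways. Let $U$ be the even unimodular lattice of signature $(1,1)$, let $I_{n,1}$ be the odd unimodular lattice of signature $(n,1)$, and let $A_r$, $E_r$ be the positive definite root lattices.

\begin{main}\label{A}\leavevmode
\begin{enumerate}
\item The $5$-orbifold $\OO^+(U\perp A_4)\backslash\HH^5$ realizes $\Sal_1\cup\Ssq_2$.
\item The $6$-orbifold $\SO^+(I_{6,1})\backslash\HH^6$ realizes every Salem number of degree at most $4$.
\end{enumerate}
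Neither dimension can be lowered among arithmetic orbifolds of the first type.
\end{main}

Part (2) answers the Question for $m=2$. Part (1) contradicts the case $n=5$ of \cite[Theorem B]{DM}, and the reason is the following. The proof of \cite[Proposition 5.7]{DM} rescales the quadratic form so that a certain eigenvector has norm $-1$. The scaling factor $c$ depends on $\lambda$, and it changes the Witt invariant by the quaternion algebra $(c,\delta)$, where $\delta$ is the signed determinant. This algebra need not be split unless $\delta$ is a square, and for $U\perp A_4$ we have $\delta=5$. The cases $n=3,4$ of that theorem are not affected.

For arbitrary $m$, let $n(m)$ be the least $n\geq2$ such that an arithmetic subgroup of $\Isom(\HH^n)$ of the first type realizes all of $\Sal_m$, with $n(m)=\infty$ if there is none. The group need not be classical, and its field of definition is arbitrary. Define $\nsq(m)$ in the same way for $\Ssq_m$.

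\begin{main}\label{B}
For $m\not\equiv3\pmod4$ the minimal dimensions are
\[
\begin{array}{c|ccc}
m \bmod 4&0&1&2\\ \hline
n(m)&2m+1&2m+2&2m+2\\
\nsq(m)&2m&2m+2&2m+1
\end{array}
\]
Moreover, for every $m\geq 1$, the group $\SO^+(I_{2m+2,1})$ realizes all Salem numbers whose degree is at most $2m$ and is not congruent to $6$ modulo $8$.
\end{main}

The remaining degrees behave differently. Call a prime ideal of $\Q(\lambda)$ \emph{self-conjugate} if it is stable under the automorphism $\lambda\mapsto\lambda^{-1}$.

\begin{main}\label{C}
A set $\Sigma$ of Salem numbers is realized by a single classical arithmetic group of the first type over $\Q$ if and only if the following two conditions hold.
\begin{enumerate}
\item The elements of $\Sigma$ have bounded degree.
\item There is $M\geq1$ such that, for every $\lambda\in\Sigma$ of degree congruent to $6$ modulo $8$, some self-conjugate prime of $\Q(\lambda)$ divides $\lambda^M-1$.
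\end{enumerate}
\end{main}

This makes the Question equivalent to a problem on prime factors of values of polynomials. Recall Schinzel's Hypothesis H \cite{SS}: finitely many irreducible polynomials in $\Z[s]$ with positive leading coefficients, whose product has no fixed prime divisor, are simultaneously prime at infinitely many positive integers.

\begin{main}\label{D}
Let $m\equiv3\pmod4$.
\begin{enumerate}
\item We have $n(m)\geq2m+3$, and $n(m)\geq\nsq(m)\geq2m+c\sqrt m$ for an absolute constant $c>0$.
\item If Hypothesis H holds, then $n(m)=\nsq(m)=\infty$.
\end{enumerate}
\end{main}

Thus dimension $2m+2$ suffices for $\Sal_m$ exactly when $m\not\equiv3\pmod 4$. Under Hypothesis H, the Question has a positive answer exactly when $m\leq2$. We have not been able to remove the hypothesis from Theorem~\ref{D}(2). It is used nowhere else.

Let us comment on the methods and their sources. Which Salem numbers occur in a given \emph{commensurability class} is a question about rational quadratic forms. It was answered by Chu and Murillo \cite{CM} using work of Bayer-Fluckiger \cite{BF15}; see also \cite{CMRT}. For a fixed group one needs isometries of a fixed integral lattice. We follow the local--global approach developed for even unimodular lattices by Gross and McMullen \cite{GM}, Bayer-Fluckiger and Taelman \cite{BT}, Bayer-Fluckiger \cite{BF21} and Takada \cite{T}. Proposition~\ref{prop:even}(1) falls within the scope of the last two papers, and the obstruction in Theorem~\ref{C} has its prototype in \cite[Proposition 5.2]{GM}. Our local isometries all come from one explicit lattice, described in Section~\ref{sec:isom}. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:AB}, and Theorems~\ref{C} and~\ref{D} in Sections~\ref{sec:C} and~\ref{sec:D}.

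\section{Preliminaries}

\subsection{Quadratic lattices}
A \emph{lattice} is a free module of finite rank over $\Z$ or $\Z_p$ with a nondegenerate integral symmetric bilinear form. We write $L^\vee$ for the dual, $L_p=L\otimes\Z_p$, $\df{c_1,\dots,c_r}$ for a diagonal form, $I_r=\df{1,\dots,1}$, and $cL$ for $L$ with its form multiplied by $c$. For a rational quadratic space $V$ we put $V_p=V\otimes\Q_p$. Besides the Hasse--Minkowski theorem and Hilbert reciprocity, we use the following standard facts; see \cite{OM} and \cite[Chapter 15]{CS}.

\begin{enumerate}
\item[(Q1)] An even unimodular $\Z_p$-lattice is determined by its rank and its determinant modulo squares. For odd $p$, evenness is automatic.
\item[(Q2)] An indefinite $\Z$-lattice of rank at least $3$ with $|\det|\leq5$ is alone in its genus.
\item[(Q3)] If a rational space of signature $(r,s)$ is hyperbolic over every $\Q_p$, then $r\equiv s\pmod 8$.
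\item[(Q4)] Let $k(\sqrt D)/k$ be a quadratic extension of number fields. For any finite set of nonsplit places of even cardinality, there is $a\in k^\times$ with $(a,D)_v=-1$ exactly at those places.
\end{enumerate}

We record two consequences.

\begin{lemma}\label{lem:binary}
Let $Y$ be a positive definite rational plane of determinant $d$. Let $c_p\in\Z_p^\times$ be units, almost all equal to $1$, with $\prod_p(c_p,-d)_p=1$. Then there is a rational $c>0$ such that $cY_p\cong c_pY_p$ for all $p$.
\end{lemma}

\begin{proof}
By (Q4) there is $c>0$ such that each $c/c_p$ is a local norm from $\Q(\sqrt{-d})$. These norms are similarity factors of $Y_p$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $N$ be a nondegenerate sublattice of $L$, and let $\gamma\in\OO(N)$ act on $N^\vee/N$ as $\varepsilon=\pm1$. Then $\gamma$, extended by $\varepsilon$ on $N^\perp$, is an isometry of $L$ acting on $L^\vee/L$ as $\varepsilon$.
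\end{lemma}

\begin{proof}
The orthogonal projection of $L^\vee$ to the span of $N$ lies in $N^\vee$. Hence $(\gamma-\varepsilon)L^\vee\subset N\subset L$.
\end{proof}

\subsection{Salem numbers and trace forms}\label{sec:salem}
Throughout, $\lambda\in\Sal_m$ has minimal polynomial $F(x)=x^mf(x+x^{-1})$, and
\[
y=\lambda+\lambda^{-1},\quad \Delta=y^2-4,\quad K=\Q(y),\quad E=\Q(\lambda)=K(\sqrt\Delta).
\]
A bar denotes the nontrivial automorphism of $E/K$. The integers
\[
d_+=-F(1)=-f(2),\qquad d_-=F(-1)=(-1)^mf(-2)
\]
are positive.

Following \cite{ERT}, we say that $\lambda$ is \emph{square-rootable over $\Q$} if $F(x^2)=g(x)g(-x)$ for a monic palindromic $g$ whose coefficients are rational in even degrees and lie in $\sqrt\alpha\,\Q$ in odd degrees, for some rational $\alpha>0$. We need three remarks.
\begin{itemize}
\item For every $\lambda\in\Sal_m$ we have $\lambda^2\in\Ssq_m$ and $\Q(\lambda^2)=E$.
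\item If $y=\alpha\xi^2-2$ with $\alpha\in\Q_{>0}$ and $\xi\in K$, then $\lambda\in\Ssq_m$. Indeed, take $g=\prod_i(x^2-\sqrt\alpha\,\xi_ix+1)$, where the $\xi_i$ are the images of $\xi$ under the embeddings of $K$.
\item If $m$ is even and $\lambda\in\Ssq_m$, then $d_-$ is a square. Indeed, $g(i)=i^{2m}g(-i)=g(-i)$, so $g(i)$ is rational and $F(-1)=g(i)^2$.
\end{itemize}

Let $k$ be $\Q$ or one of its completions. A quadratic space over $k$ with an isometry of characteristic polynomial $F$ is isomorphic to
\[
W_a=\bigl(E\otimes k,\ \tr(au\bar v)\bigr),\qquad a\in(K\otimes k)^\times,
\]
with the isometry given by multiplication by $\lambda$. This pair depends only on $a$ modulo norms from $E\otimes k$; see \cite[Section 5]{BT}. Over a completion, $W_a$ is an orthogonal sum indexed by places $v$ of $K$, and the summand at $v$ is hyperbolic if $v$ splits in $E$. At the $m-1$ real places with $|y|<2$, the summand is a definite plane with the sign of $a$. In particular $W_1$ has signature $(2m-1,1)$. By \cite[Theorem 4.3]{BCM}, the Hasse invariants satisfy
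\begin{equation}\label{eq:hasse}
s_p(W_a)=s_p(W_1)\prod_{v\mid p}(a,\Delta)_v .
\end{equation}
Finally, if a space $(W,b)$ has an isometry $\gamma$ whose characteristic polynomial $\chi$ does not vanish at $\pm1$, then
\begin{equation}\label{eq:det}
\det W=\chi(1)\chi(-1)\quad\text{modulo squares},
\end{equation}
because $b((\gamma-\gamma^{-1})u,v)$ is a nondegenerate alternating form.

\subsection{Arithmetic hyperbolic orbifolds}
Let $L$ be a lattice of signature $(n,1)$ and $V=L\otimes\Q$. We identify $\Isom(\HH^n)$ with the subgroup of $\OO(V\otimes\R)$ preserving each sheet of the hyperboloid. Its intersections with $\OO(L)$ and $\SO(L)$ are denoted by $\OO^+(L)$ and $\SO^+(L)$. Up to conjugacy, the \emph{arithmetic groups of the first type over $\Q$} are the groups commensurable with some $\OO^+(L)$. Such a group is \emph{classical} if it lies in $\OO(V)$. In that case it preserves a lattice, so it is contained in some $\OO^+(L')$. Requiring determinant $1$ would not change Theorem~\ref{C}, since $\OO^+(L')$ embeds in $\SO^+(L'\perp I_1)$.

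Groups of the first type over a totally real field $k$ are defined similarly, from forms that are definite at all real places but one. If such a group realizes $\lambda$, then $k\subset\Q(\lambda)$. This follows from \cite[Lemma 4.5 and Theorem 5.2]{ERT}, applied to the square of the realizing element.

The group $\OO^+(L)$ realizes $\lambda$ if and only if some $\gamma\in\OO(L)$ has eigenvalue $\lambda$. Such a $\gamma$ preserves each sheet, because it preserves an isotropic ray. There is then a decomposition
\[
V=W\perp Y,\qquad W=\ker F(\gamma),
\]
where $W$ has signature $(2m-1,1)$, $Y$ is positive definite, and $\gamma|_Y$ has finite order.

Let $p\nmid2\det L$. For a monic irreducible polynomial $\psi$ over $\F_p$, let $W_\psi\perp Y_\psi$ be the part of $W_p\perp Y_p$ on which the eigenvalues of $\gamma+\gamma^{-1}$ reduce to roots of $\psi$. We call it a \emph{block}. The space $W_\psi$ is the sum of the summands of $W_p$ at the places $v$ with $\psi(y)\equiv0 \pmod v$.

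\begin{lemma}\label{lem:block}
The space $V_p$ is the orthogonal sum of its blocks, and each block contains a unimodular $\Z_p$-lattice of full rank.
\end{lemma}

\begin{proof}
The projections to the blocks are the primitive idempotents of $\Z_p[\gamma+\gamma^{-1}]$. They are self-adjoint and preserve the unimodular lattice $L_p$.
\end{proof}

\section{Salem numbers and isometries of lattices}\label{sec:isom}

\subsection{A local--global principle}
The next proposition reduces the global problem to the choice of the definite part $Y$.

\begin{proposition}\label{prop:lg}
Let $L$ be a lattice of signature $(n,1)$ that is alone in its genus. Let $Y$ be a positive definite rational space of dimension $n+1-2m$ with an isometry $\rho$ of finite order. Suppose that for every prime $p$ there are $\gamma_p\in\OO(L_p)$ and $a_p\in(K\otimes\Q_p)^\times$ with
\[
(L\otimes\Q_p,\gamma_p)\cong(W_{a_p},\lambda)\perp(Y_p,\rho).
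\]
Then $L$ has an isometry $\gamma$ with characteristic polynomial $F(x)\det(x-\rho)$. If every $\gamma_p$ acts trivially on $L_p^\vee/L_p$, then $\gamma$ can be chosen to act trivially on $L^\vee/L$.
\end{proposition}

\begin{proof}
Take a lattice in $W_1\perp Y$ stable under $\lambda\perp\rho$. By \eqref{eq:det} and (Q1), it is unimodular and isometric to $L_p$ at almost all $p$. So we may assume that $a_p=1$ for almost all $p$.

The space $L\otimes\Q$ represents $Y$ over every completion, hence $L\otimes\Q\cong W'\perp Y$ for some $W'$. By Witt cancellation, $W'_p\cong W_{a_p}$ for all $p$, while $W'$ and $W_1$ are isometric over $\R$. Reciprocity for $W'$ and $W_1$, together with \eqref{eq:hasse}, gives
\[
\prod_p\prod_{v\mid p}(a_p,\Delta)_v=1 .
\]
By (Q4) there is $a\in K^\times$, positive at the real places with $|y|<2$, such that every $a/a_p$ is a local norm.

The space $W_a\perp Y$ has signature $(n,1)$, and its completion at each $p$ contains a stable lattice isomorphic to $(L_p,\gamma_p)$. Any stable $\Z$-lattice in it is unimodular and isometric to $L_p$ at almost all $p$. At the finitely many other primes, replace its completion by the local lattice just described. The result is a stable lattice in the genus of $L$, so it is isometric to $L$. The last assertion is clear from the construction.
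\end{proof}

\subsection{A model lattice}
We use a variant of the classical self-duality of monogenic rings. Let
\[
R=\Z[x,x^{-1}]\big/\bigl((x^2-1)F(x)\bigr),
\]
with involution $\bar x=x^{-1}$. In this subsection $y$ stands for $x+x^{-1}\in R$. The powers $x^{-m},\dots,x^{m+1}$ form a basis of $R$. Define a linear map $\tau\colon R\to\Z$ by
\[
\tau(x^j)=0\quad(|j|\leq m),\qquad \tau(x^{m+1})=-1 .
\]
The relation $(x-x^{-1})f(y)=0$ gives $\tau(x^{-m-1})=-1$, so $\tau(\bar u)=\tau(u)$ for all $u$. Thus $b(u,v)=\tau(u\bar v)$ is symmetric, and multiplication by $x$ is an isometry with characteristic polynomial $(x^2-1)F(x)$.

In the basis $1,x,\dots,x^{2m+1}$ the Gram matrix is $\left(\begin{smallmatrix}0&T\\T^t&0\end{smallmatrix}\right)$, where $T$ is triangular with diagonal entries $-1$. Therefore $R\cong U^{m+1}$.

The vectors $e_\pm=(x\pm1)f(y)$ satisfy $xe_\pm=\pm e_\pm$ and $\tau(e_\pm)=-1$. Hence $b(e_\pm,u)=-u(\pm1)$, and
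\begin{equation}\label{eq:norms}
b(e_+,e_+)=2d_+,\qquad b(e_-,e_-)=(-1)^m2d_- .
\end{equation}

\begin{lemma}\label{lem:twist}
Let $\eta\in\Z_p^\times$, with $\eta\equiv1\pmod4$ if $p=2$. The even unimodular $\Z_p$-lattice of rank $2m+2$ and determinant $(-1)^{m+1}\eta$ has an isometry with characteristic polynomial $(x^2-1)F(x)$ whose eigenspaces for $1$ and $-1$ are $\df{2d_+}$ and $\df{(-1)^m2\eta d_-}$ over $\Q_p$.
\end{lemma}

\begin{proof}
The polynomial $1+\frac{1-\eta}{4}(y-2)$ has coefficients in $\Z_p$ and takes the values $1$ and $\eta$ at $y=2$ and $y=-2$. The ring $\Z_p[y]\subset R_p$ is a product of local rings. Let $\theta$ be equal to this polynomial in the factors where $y$ reduces to $\pm2$, and to $1$ in the others. Then $\theta$ is a unit with $\theta(2)=1$ and $\theta(-2)=\eta$.

The form $\tau(\theta u\bar v)$ on $R_p$ is unimodular and invariant under $x$. It is even, because $\theta u\bar u$ is a $\Z_p$-combination of $1$ and the elements $x^j+x^{-j}$. Its determinant is $(-1)^{m+1}\theta(2)\theta(-2)\mathrm{N}_{K/\Q}(\theta)^2$. The eigenspaces are read off from \eqref{eq:norms}.
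\end{proof}

\begin{lemma}\label{lem:odd}
Suppose that $2d_-=\kappa\nu^2$ with $\kappa\in\{1,2\}$ and $\nu$ a positive integer. Then $U^m\perp\df{(-1)^{m+1}\kappa}$ has an isometry with characteristic polynomial $(x-1)F(x)$ whose fixed line is $\df{2d_+}$ over $\Q$.
\end{lemma}

\begin{proof}
Let $N=e_-^\perp\subset R$. Since $b(e_-,1)=-1$, the group $N^\vee/N$ is cyclic of order $2d_-$, generated by the orthogonal projection $w$ of $1$, and $b(w,w)=(-1)^{m+1}/(\kappa\nu^2)$. So $N'=N+\Z\kappa\nu w$ is integral, with determinant $\pm\kappa$. It is stable under $x$, as subgroups of a cyclic group are characteristic.

The vectors $x^i(1+x)$, $0\leq i<2m$, lie in $N$. Their Gram matrix has the same triangular block shape as above, so they span a copy of $U^m$. Its complement in $N'$ is $\df{\pm\kappa}$, with sign opposite to that of $b(e_-,e_-)$. The fixed line is spanned by $e_+$.
\end{proof}

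\section{Proof of Theorems A and B}\label{sec:AB}

\subsection{The constructions}
By (Q2), Proposition~\ref{prop:lg} applies to all the lattices of signature $(n,1)$ below. By (Q1), $E_8\cong U^4$ over every $\Z_p$.

\begin{proposition}\label{prop:even}
Let $\lambda\in\Sal_m$.
\begin{enumerate}
\item If $m\equiv0\pmod4$, then $U\perp E_8^{m/4}$ has an isometry with characteristic polynomial $(x^2-1)F(x)$.
\item If $m\equiv0\pmod4$ and $d_-$ is a square, then $U\perp E_7\perp E_8^{(m-4)/4}$ has an isometry with characteristic polynomial $(x-1)F(x)$.
\item If $m\equiv2\pmod4$ and $d_-$ is a square, then $U\perp A_4\perp E_8^{(m-2)/4}$ has an isometry with characteristic polynomial $(x-1)^2F(x)$ that acts trivially on the discriminant group.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case call the lattice $L$.

(1) We have $L_p\cong R_p$ for all $p$. Apply Proposition~\ref{prop:lg} with $Y=\df{2d_+,2d_-}$ and $\rho=\mathrm{diag}(1,-1)$.

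(2) Over every $\Z_p$ we have $E_7\cong U^3\perp\df{-2}$. For odd $p$ this is (Q1). Over $\Z_2$ we have $E_7\cong A_6\perp\df{14}$, and (Q1) applies to $A_6$ because $-7$ is a square. Thus $L_p\cong U^m\perp\df{-2}$. Apply Lemma~\ref{lem:odd} with $\kappa=2$, and then Proposition~\ref{prop:lg} with $Y=\df{2d_+}$.

(3) Let $\Lambda=U^m\perp\left(\begin{smallmatrix}-2&1\\1&2\end{smallmatrix}\right)$. It contains $U^m\perp\df{-2}$ with orthogonal complement $\df{10}$. The isometry of Lemma~\ref{lem:odd} acts trivially on the discriminant group $\Z/2$. By Lemma~\ref{lem:extend} it extends to an isometry of $\Lambda$ that is trivial on $\Lambda^\vee/\Lambda$, has characteristic polynomial $(x-1)^2F(x)$, and has fixed plane $\df{2d_+,10}$.

Both $L$ and $\Lambda$ are even of determinant $-5$. For $p\neq5$, (Q1) gives $L_p\cong c_p\Lambda_p$ for \emph{every} unit $c_p$. Over $\Z_5$ we have $A_4\cong A_3\perp\df{20}$. So each of $L_5$ and $2\Lambda_5$ is the sum of $\df{20}$ and a unimodular lattice, and $L_5\cong2\Lambda_5$ by (Q1). Put $c_5=2$.

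The imaginary field $\Q(\sqrt{-5d_+})$ ramifies at some prime $q\neq5$, since $\Q(\sqrt5)$ is the only quadratic field in which no other prime ramifies. Put $c_p=1$ for $p\neq5,q$, and choose the unit $c_q$ so that $\prod_p(c_p,-5d_+)_p=1$. Lemma~\ref{lem:binary} gives a positive definite $Y$ with $Y_p\cong c_p\df{2d_+,10}$ for all $p$. Now apply Proposition~\ref{prop:lg} with $\rho=1$.
\end{proof}

\begin{proposition}\label{prop:I}
If $m\not\equiv3\pmod4$, then $\SO^+(I_{2m+2,1})$ realizes every $\lambda\in\Sal_m$.
\end{proposition}

\begin{proof}
Let $L=I_{2m+2,1}$. Put $c_2=2m+1$, and for odd $p$ let $c_p$ be any unit. Then $L_p\cong L'_p\perp\df{c_p}$, with $L'_p$ even unimodular of determinant $-c_p$. For odd $p$ this is (Q1). For $p=2$, split off the characteristic vector $(1,\dots,1)$.

Since $(-1)^m(2m+1)\equiv1\pmod4$, Lemma~\ref{lem:twist} applies to $L'_p$ with $\eta=(-1)^mc_p$. Extending by $-1$ on $\df{c_p}$, we obtain an isometry of $L_p$ with characteristic polynomial $(x-1)(x+1)^2F(x)$. Its eigenspaces for $1$ and $-1$ are $\df{2d_+}$ and $c_p\df{1,2d_-}$. By Lemma~\ref{lem:binary} and Proposition~\ref{prop:lg}, $L$ has an isometry with this characteristic polynomial provided we can choose the $c_p$, almost all equal to $1$, so that
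\begin{equation}\label{eq:parity}
\prod_p(c_p,-2d_-)_p=1 .
\end{equation}

If $d_-$ has odd valuation at an odd prime, we achieve \eqref{eq:parity} by the choice of the unit at that prime. Otherwise $d_-$ is a square or twice a square, and \eqref{eq:parity} reads $(2m+1,-2d_-)_2=1$. This holds if $m\equiv0\pmod4$. As $(3,-2)_2=(5,-1)_2=1$, only two cases remain.

\emph{Case 1: $m\equiv1\pmod4$ and $d_-$ is twice a square.} Since $-1$ is a sum of four squares in $\Z_p$, we have $I_4\cong -I_4$ over every $\Z_p$. Hence $U^m\perp\df1\cong I_{m+1}\perp(-I_m)$ is isometric to $I_{2m,1}$ over every $\Z_p$. Lemma~\ref{lem:odd} with $\kappa=1$ and Proposition~\ref{prop:lg} give an isometry of $I_{2m,1}$ with characteristic polynomial $(x-1)F(x)$. Extend it by the identity to $L$.

\emph{Case 2: $m\equiv2\pmod4$ and $d_-$ is a square.} Since $A_4\subset I_5$, the lattice of Proposition~\ref{prop:even}(3) lies in $U\perp I_5\perp E_8^{(m-2)/4}\cong L$. Its isometry extends by the identity, by Lemma~\ref{lem:extend}.

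All the isometries obtained have determinant $1$.
\end{proof}

\subsection{The lower bounds}
We test a given group against Salem numbers with prescribed local behaviour.

\begin{lemma}\label{lem:test}
Let $S$ be a finite set of primes, and let $u_p\in\Z_p^\times$ for $p\in S$. There is $\lambda\in\Sal_m$, square-rootable if $m$ is odd, such that:
\begin{enumerate}
\item every $p\in S$ splits completely in $E$, and $d_-\in u_p\Q_p^{\times2}$;
\item each of $d_+$, $d_-$ and $d_+d_-$ has odd valuation at some prime outside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a prime $q\geq5$ outside $S$. By Dirichlet's theorem, choose a prime $l\notin S$ with $l\equiv1\pmod q$ and $l\in u_p\Z_p^{\times2}$ for $p\in S$. Let $K$ be a totally real field of degree $m$ in which all primes of $S\cup\{q,l\}$ split completely; it exists by weak approximation on the coefficients of a defining polynomial. For the places $v$ over these primes, prescribe values $y_v\in\mathcal O_v$ as follows.
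\begin{itemize}
\item Over $p\in S$, let $y_v=l+l^{-1}$.
\item Over $q$, let $y_v=2+q$ at one place and $y_v=-1$ at the others.
\item Over $l$, let $y_v=l-2$.
\end{itemize}
If $m$ is even, change one value over each $p\in S$ to $l^2+l^{-2}$, and one value over $l$ to $-1$.

By strong approximation and Minkowski's theorem, every coset of a nonzero ideal of $\mathcal O_K$ has elements that are arbitrarily large and positive at a chosen real place and arbitrarily small at the others. If $m$ is even, we use this to choose $y\in\mathcal O_K$ close to all the $y_v$. If $m$ is odd, each $y_v$ has the form $l\xi_v^2-2$ with $\xi_v\in\mathcal O_v$. We then choose $\xi\in\mathcal O_K$ close to the $\xi_v$ in the same way, and put $y=l\xi^2-2$.

In both cases $y>2$ at one real place and $|y|<2$ at the others. So $y$ generates $K$, and $y=\lambda+\lambda^{-1}$ with $\lambda\in\Sal_m$, square-rootable if $m$ is odd. If $y_v=t+t^{-1}$, then $y_v^2-4=(t-t^{-1})^2$ and $y_v+2=(t+1)^2/t$. Since $d_-=\mathrm N_{K/\Q}(2+y)$, this gives (1). Since also $d_+=-\mathrm N_{K/\Q}(2-y)$, the numbers $d_+$ and $d_+d_-$ have valuation $1$ at $q$, and $d_-$ has odd valuation at $l$.
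\end{proof}

\begin{lemma}\label{lem:reduce}
Let $\Gamma<\Isom(\HH^n)$ be an arithmetic group of the first type realizing $\Ssq_m$. There are a lattice $L$ of signature $(n,1)$ and finitely many real quadratic fields with the following property: if $\Gamma$ realizes a Salem number $\lambda$ and $\Q(\lambda)$ contains none of these fields, then $\OO^+(L)$ realizes $\lambda$.
\end{lemma}

\begin{proof}
The group realizes the squares of the numbers of Lemma~\ref{lem:test}, for every $S$. Hence every prime splits completely in its field of definition, which is therefore $\Q$; this step is also proved in \cite{DM}.

After conjugation, $\Gamma$ has a normal subgroup $\Gamma_0$ of finite index which has finite index in some $\OO^+(L_0)$. Let $V=L_0\otimes\Q$. By Borel density and Burnside's theorem, $\Gamma_0$ spans $\mathrm{End}(V)$. By Skolem--Noether, each $\gamma\in\Gamma$ has the form $cg$ with $g\in\mathrm{GL}(V)$ and $c\in\R^\times$, and $c^2\in\Q$ because $\gamma$ is an isometry. The homomorphism $\gamma\mapsto c^2\in\Q^\times/\Q^{\times2}$ is trivial on $\Gamma_0$, so only finitely many fields $\Q(c)$ occur. Its kernel is classical, hence lies in some $\OO^+(L)$.

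Suppose that $\gamma$ realizes $\lambda$. If $c\notin\Q(\lambda)$, a Galois automorphism fixing $\lambda$ and sending $c$ to $-c$ shows that $-\lambda$ is also an eigenvalue of $\gamma$, which is impossible. So $c\in\Q(\lambda)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\Gamma<\Isom(\HH^n)$ be an arithmetic group of the first type realizing $\Ssq_m$.
\begin{enumerate}
\item We have $n\geq2m$. If $m\equiv2\pmod4$, then $n\geq2m+1$.
\item If $m$ is odd, or if $\Gamma$ realizes $\Sal_m$, then $n\geq2m+1$, and equality implies $m\equiv0\pmod4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $L$ from Lemma~\ref{lem:reduce} and put $V=L\otimes\Q$. Let $S$ contain the primes dividing $6\det L$ and, for each of the exceptional quadratic fields, a prime inert in it. Let $\lambda$ be given by Lemma~\ref{lem:test}. Then $E$ contains none of these fields. So $\OO^+(L)$ realizes $\lambda^2$, and in case (2) it realizes $\lambda$. Either way $V=W_a\perp Y$, where $W_a$ is hyperbolic at all $p\in S$ and has determinant $-d_+d_-$.

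(1) Since $d_+d_-$ has odd valuation at a prime not dividing $\det L$, we have $Y\neq0$, that is, $n\geq2m$. Suppose that $n=2m$ with $m$ even. Then $V_p\cong U^m\perp\df{\det L}$ for $p\in S$, and also for $p\notin S$ by (Q1). So $V\perp\df{-\det L}$ has signature $(2m+1,1)$ and is hyperbolic at every prime. By (Q3), $4\mid m$.

(2) Suppose that $\dim Y\leq2$, and let $Y_\pm$ be the eigenspaces for $\pm1$ of an element $\gamma$ realizing $\lambda$. Let $p\notin S$. The eigenvalues of $\gamma+\gamma^{-1}$ on $Y$ lie in $\{0,\pm1,\pm2\}$, and these are distinct modulo $p$. So in the block with $\psi(\pm2)=0$ we have $Y_\psi=Y_\pm\otimes\Q_p$. By \eqref{eq:det}, the valuation of $\det W_\psi$ has the parity of $v_p(d_\pm)$. Lemma~\ref{lem:block} gives
\begin{equation}\label{eq:val}
v_p(\det Y_\pm)\equiv v_p(d_\pm)\pmod2\qquad(p\notin S).
\end{equation}
By Lemma~\ref{lem:test}(2), both $Y_+$ and $Y_-$ are nonzero. Hence $n=2m+1$, $Y_+=\df\alpha$ and $Y_-=\df\beta$. By \eqref{eq:val} we may take $\beta=sd_-$, with $s$ a positive integer whose prime factors lie in $S$.

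Let $\delta=(-1)^{m+1}\det L$. For $p\in S$ we have $V_p\cong U^m\perp\df{\alpha,\beta}$, so $-\alpha\beta\in\delta\Q_p^{\times2}$. Repeat the construction with all the units $u_p$ equal to $1$, obtaining $\alpha',\beta',s'$. By Witt cancellation, $\df{\alpha,\beta}\cong\df{\alpha',\beta'}$ over $\Q_p$ for $p\in S$. Hence
\[
1=(\beta\beta',\delta)_p=(ss'u_p,\delta)_p\qquad(p\in S).
\]
Reciprocity gives $\prod_{p\in S}(ss',\delta)_p=1$, and so $\prod_{p\in S}(u_p,\delta)_p=1$.

The units $u_p$ were arbitrary, so $\Q(\sqrt\delta)$ is unramified at the primes of $S$. It is also unramified outside $S$, so $\delta$ is a square. Now $V_p$ is hyperbolic for $p\in S$ by the decomposition above, and for $p\notin S$ by (Q1). By (Q3), $4\mid m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The lower bounds are Proposition~\ref{prop:lower}. The upper bounds are Propositions~\ref{prop:even} and~\ref{prop:I}, since $d_-$ is a square when $m$ is even and $\lambda\in\Ssq_m$. The last assertion follows from Proposition~\ref{prop:I}, as $I_{2m'+2,1}$ is an orthogonal summand of $I_{2m+2,1}$ for $m'\leq m$.
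\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (2) and the minimality are the case $m=2$ of Theorem~\ref{B}. By Proposition~\ref{prop:even}(3), $\OO^+(U\perp A_4)$ realizes $\Ssq_2$. Let $\lambda\in\Sal_1$. By Proposition~\ref{prop:I}, it is an eigenvalue of an isometry of $I_{4,1}\cong U\perp I_3$. This isometry preserves the even sublattice $U\perp A_3$ and acts on its discriminant group $\Z/4$ as $\pm1$. By Lemma~\ref{lem:extend} it extends to $U\perp A_4$.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

For $r\geq1$, let $C_r$ be the product of the cyclotomic polynomials of degree at most $r$. Given a finite set $S$ of primes, call $\lambda$ \emph{$(S,r)$-free} if no self-conjugate prime of $E$ lies over $S$ or divides $C_r(\lambda)$. Note that a prime of $E$ is self-conjugate exactly when the prime of $K$ below it does not split.

\begin{proposition}\label{prop:obstruction}
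Let $L$ have signature $(n,1)$, let $S$ contain the primes dividing $2\det L$, and let $r\geq\max(1,n+1-2m)$. If $m\equiv3\pmod4$, then $\OO^+(L)$ realizes no $(S,r)$-free element of $\Sal_m$.
\end{proposition}

\begin{proof}
Suppose that it realizes one, and write $V=W\perp Y$. For $p\in S$, all places of $K$ over $p$ split, so $W_p$ is hyperbolic.

Let $p\notin S$ and consider a block $W_\psi\perp Y_\psi$. If $Y_\psi=0$, then $W_\psi$ contains a unimodular lattice by Lemma~\ref{lem:block}. If $Y_\psi\neq0$, every root of $\psi$ has the form $\zeta+\zeta^{-1}$, with $\zeta$ a root of $C_r$ modulo $p$. So the primes of $E$ contributing to $W_\psi$ divide $C_r(\lambda)$. They are not self-conjugate, and $W_\psi$ is hyperbolic.

Thus $W_p$ contains a unimodular lattice for every $p$. The number $(-1)^m\det W$ has even valuation at all primes and is a square in $\Q_2$, so it is a rational square. By (Q1), $W_p$ is hyperbolic for all $p$. Then (Q3) gives $8\mid2m-2$, a contradiction.
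\end{proof}

For the converse we use \cite[Theorem B]{BT}, which we now state. Let $\mathcal W(\F_q)$ be the Witt group of symmetric bilinear spaces over $\F_q$ with an isometry. A quadratic space $X$ over $\Q_q$, with an isometry preserving some lattice, contains a stable lattice $N$ with $qN^\vee\subset N\subset N^\vee$. The class $\partial_qX=[N^\vee/N]\in\mathcal W(\F_q)$ is independent of $N$ and additive in $X$. It vanishes if and only if $X$ contains a stable unimodular lattice.

The group $\mathcal W(\F_q)$ is the direct sum of its isotypic components \cite[Section 3]{BT}. For odd $q$, the components of $x-1$ and $x+1$ are copies of the ordinary Witt group $W(\F_q)$. Every other self-reciprocal irreducible polynomial $\varphi$ contributes the Witt group of hermitian forms over the finite field $\F_q[x]/(\varphi)$. This group has order $2$ and is generated by the form of rank one.

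\begin{proposition}\label{prop:bounded}
Fix $m\equiv3\pmod4$ and $M\geq1$. There are finitely many lattices, each with exactly one negative direction, such that every $\lambda\in\Sal_m$ for which $\lambda^M-1$ has a self-conjugate prime divisor is an eigenvalue of an isometry of one of them.
\end{proposition}

\begin{proof}
For each divisor $k\geq3$ of $M$, fix a prime $\fq_k$ of $\Q(\zeta_k+\zeta_k^{-1})$ that is inert in $\Q(\zeta_k)$. Let $T$ be the set of rational primes that divide $2M$ or lie below some $\fq_k$. It does not depend on $\lambda$.

Let $\fP$ be a self-conjugate prime dividing $\lambda^M-1$. Let $\fp$ and $p$ be the primes of $K$ and $\Q$ below it, and let $\varphi$ be the minimal polynomial of $\lambda$ modulo $\fP$. Write $R\otimes\Q=W_{a_0}\perp\Q e_+\perp\Q e_-$. As $R$ is unimodular, every $\partial_qW_{a_0}$ lies in the components of $x\pm1$.

By \eqref{eq:norms}, $W_{a_0}$ has signature $(m,m)$. So $a_0$ is negative at exactly $(m-1)/2$ of the nonsplit real places, and this number is odd. By (Q4) there is $a$ such that $a/a_0$ fails to be a local norm exactly at these places and at $\fp$. Then $W_a$ has signature $(2m-1,1)$. Its classes $\partial_qW_a$ lie in the components of $x\pm1$, except possibly for a $\varphi$-component when $q=p$.

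Suppose that $p\notin T$, that $\varphi\neq x\pm1$, and that this component is nonzero. The order $k$ of $\lambda$ modulo $\fP$ divides $M$ and is at least $3$. Since $\varphi$ is self-reciprocal, the prime $(p,\varphi(\zeta_k))$ of $\Q(\zeta_k)$ lies over an inert prime $\fp'$ of the real subfield. By (Q4), choose a totally positive $c$ in that subfield which fails to be a local norm exactly at $\fp'$ and $\fq_k$. Let $Z$ be the positive definite space $\Q(\zeta_k)$ with form $\tr(cu\bar v)$ and isometry $\zeta_k$. For $q\nmid k$, the lattice $\Z[\zeta_k]\otimes\Z_q$ is unimodular for $\tr(u\bar v)$. Away from $T$ and up to local norms, $c$ equals $p$ at $\fp'$ and $1$ elsewhere. Hence $\partial_qZ=0$ for $q\notin T\cup\{p\}$, and $\partial_pZ$ generates the $\varphi$-component. In all other cases put $Z=0$.

Now $\partial_q(W_a\perp Z)$ lies in the components of $x\pm1$ for every $q\notin T$, and it vanishes for almost all $q$. The residue map $W(\Q)\to\bigoplus_qW(\F_q)$ is surjective and kills $\df{\pm1}$ \cite[Chapter IV]{MH}. So every element of the target has a preimage of signature $3$. The anisotropic representative of such a preimage is positive definite of dimension $3$, since indefinite rational forms in at least five variables are isotropic. We can therefore choose positive definite ternary spaces $Y_\pm$, with isometries $\pm1$, such that
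\[
X=W_a\perp Z\perp Y_+\perp Y_-
\]
has $\partial_qX=0$ for all $q\notin T$.

It follows that $X$ contains a stable integral lattice $N$ with $(\prod_{q\in T}q)N^\vee\subset N$. The rank of $N$ is at most $2m+M+6$, so its determinant is also bounded in terms of $m$ and $M$. There are finitely many such lattices up to isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $\OO^+(L)$ realizes $\Sigma$, with $L$ of signature $(n,1)$. The degrees are at most $n+1$. Let $M$ be divisible by the orders of the roots of $C_{n+1}$, and by $p^j-1$ for all primes $p\mid2\det L$ and $1\leq j\leq n+1$. For $\lambda\in\Sigma$, every prime of $\Q(\lambda)$ dividing $2\det(L)\,C_{n+1}(\lambda)$ then divides $\lambda^M-1$. So (2) follows from Proposition~\ref{prop:obstruction}.

Conversely, assume (1) and (2). By Propositions~\ref{prop:I} and~\ref{prop:bounded}, there are lattices $L_1,\dots,L_s$ such that each element of $\Sigma$ is realized by some $\OO^+(L_i)$. After rescaling we may assume that they are even. An even indefinite lattice splits off $U$ if its rank exceeds the minimal number of generators of its discriminant group by at least $3$ \cite[Corollary 1.13.5]{N}. Hence $L_i\perp E_8\cong U\perp P_i$ with $P_i$ positive definite. Each $L_i$ is then an orthogonal summand of $L=U\perp P_1\perp\dots\perp P_s$, and $\OO^+(L)$ realizes $\Sigma$.
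\end{proof}

\section{Proof of Theorem D}\label{sec:D}

Let $m\equiv3\pmod4$. We obtain $(S,r)$-free Salem numbers by deforming a reducible polynomial for which every prime behaves as a split prime. We use the variable $z=2-x-x^{-1}$, which maps the unit circle onto $[0,4]$. Let $G(x)=x^m-x-1$, and define the monic polynomial $g_0\in\Z[z]$ of degree $m$ by
\[
g_0(2-x-x^{-1})=G(x)G(x^{-1}).
\]
The polynomial $G$ is irreducible \cite{Se} and is not reciprocal up to sign, so $G(x)$ and $G(x^{-1})$ have no common root. In particular $g_0>0$ on $[0,4]$. Also $g_0(0)=g_0(4)=1$.

\begin{lemma}\label{lem:deform}
Let $g_t(z)\in\Z[t,z]$ be monic of degree $m$ in $z$ and equal to $g_0$ at $t=0$. Assume the following.
\begin{enumerate}
\item[(a)] For some $d\geq1$, $t^{-d}g_t$ tends, as $t\to\infty$, to a polynomial $h$ of degree $m-1$ with positive leading coefficient, whose roots are simple and lie in $[0,4]$.
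\item[(b)] We have $g_t(0)=1$ and $g_t(4)=(1+Ht)^2$, with $H\geq0$ an integer. If $H>0$, then $\partial_zg_t(4)\neq0$ at $t=-1/H$.
\end{enumerate}
Let $S$ be a finite set of primes. Then there is $Q\geq1$ with the following property. If $t$ is a sufficiently large multiple of $Q$ and all prime factors of $1+Ht$ are congruent to $1$ modulo $Q$, then
\[
F_t(x)=-x^mg_t(2-x-x^{-1})
\]
is the minimal polynomial of an $(S,1)$-free Salem number $\lambda_t$.
\end{lemma}

\begin{proof}
For large $t$, one root of $g_t$ is large and negative, and the others are real and close to those of $h$. We have $h(0)=0$. As $h$ has even degree, it is negative just to the right of $0$, and also just to the left of $4$ if $h(4)=0$. Since $g_t(0)$ and $g_t(4)$ are positive, the $m-1$ bounded roots lie in $(0,4)$.

If $g_t$ were reducible, Kronecker's theorem would give it a root $2-\zeta-\zeta^{-1}$, with $\zeta$ a root of unity of degree at most $2m$. This happens for only finitely many $t$, because $g_0$ does not vanish at such points. So $F_t$ is the minimal polynomial of a Salem number $\lambda=\lambda_t$.

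Let $p\in S$. The polynomial $F_0$ is the product of the coprime monic polynomials $G(x)$ and $-x^mG(x^{-1})$, whose roots are exchanged by inversion. If $t$ is $p$-adically small, Hensel's lemma gives a nearby factorization of $F_t$ over $\Z_p$, and inversion still exchanges the roots of the two factors. So no irreducible factor of $F_t$ over $\Q_p$ is self-reciprocal, and no prime over $p$ is self-conjugate. This is ensured by taking $Q$ divisible by a high power of $p$.

It remains to treat the primes dividing $C_1(\lambda)=\lambda^2-1$. Since $g_t(0)=1$, the number $\lambda-1$ is a unit. The same holds for $\lambda+1$ if $H=0$. Let $H>0$, and let $\varrho\in\Q^\times$ be the derivative in (b). By quadratic reciprocity we can choose $Q$ so that $-1$ and $\varrho$ are squares of units in $\Z_p$ for all primes $p\equiv1\pmod Q$.

Let $\fp$ be a prime of $K$ below a prime divisor of $\lambda+1$, of residue characteristic $p$, and put $z=2-y$. Then $z\equiv4\pmod\fp$, so $p\mid1+Ht$ and $\partial_zg_t(4)\equiv\varrho\pmod p$. Taylor's formula gives $(1+Ht)^2=(4-z)u$ with $u\equiv\varrho\pmod\fp$. Hence $4-z$ is a square in $K_\fp$, and so is $\Delta=-z(4-z)$. Thus $\fp$ splits in $E$.
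\end{proof}

Let $Z_r\subset[0,4]$ be the set of numbers $2-\zeta-\zeta^{-1}$ with $C_r(\zeta)=0$. For a family as in Lemma~\ref{lem:deform}, put
\[
P(t)=\prod_{z\in Z_r}g_t(z)\in\Z[t].
\]
Then $P(0)>0$, and every prime dividing $C_r(\lambda_t)$ lies over a prime factor of $P(t)$.

\begin{proposition}\label{prop:free}
For every finite set $S$ of primes, $\Sal_m$ has an $(S,r)$-free element in each of the following cases:
\begin{enumerate}
\item $|Z_r|\leq m-1$;
\item $m=3$ and $r=3$;
\item $r$ is arbitrary and Hypothesis H holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We keep the values at roots of unity fixed, much as in the construction of unramified Salem numbers in \cite{GM}. Choose $h\in\Z[z]$ as in (a) vanishing on $Z_r$, adding rational roots if necessary, and put $g_t=g_0+th$. As $0,4\in Z_r$, condition (b) holds with $H=0$. The polynomial $P$ is constant. Add its prime factors to $S$ and apply Lemma~\ref{lem:deform}.

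(2) Here $Z_3=\{0,1,2,3,4\}$ and $g_0=z^3-7z^2+12z+1$. Take
\[
g_t=g_0+tz(2z+29)+37t^2z(12z-11).
\]
Condition (a) is clear. We have $g_t(0)=1$ and $g_t(4)=(1+74t)^2$, and $\partial_zg_t(4)=587/148$ at $t=-1/74$, so (b) holds. Moreover
\[
g_t(1)=7+31t+37t^2,\quad g_t(2)=5+66t+962t^2,\quad g_t(3)=1+105t+2775t^2 .
\]
These quadratics have discriminants $-3\cdot5^2$, $-4\cdot61^2$ and $-3\cdot5^2$.

Add $2,3,5,61$ to $S$. By Dirichlet's theorem there are arbitrarily large multiples $t$ of $Q$ with $1+74t$ prime, and for these $\lambda_t$ is $(S,1)$-free. Let $\fp$ be a prime of $K$ over $p\notin S$ with $2-y\equiv j\pmod\fp$, where $j=1$, $2$ or $3$. Then $p\mid g_t(j)$, so the corresponding discriminant is a nonzero square modulo $p$. Since $\Delta\equiv-3,-4,-3\pmod\fp$ respectively, $\fp$ splits in $E$. Thus $\lambda_t$ is $(S,3)$-free.

(3) For a large integer $N$ put
\[
h(z)=z\prod_{i=1}^{m-2}(Nz-i),\qquad H=h(4),\qquad g_t=g_0+(2t+Ht^2)h .
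\]
Then (a) holds, $g_t(0)=1$ and $g_t(4)=(1+Ht)^2$. The derivative in (b) is $g_0'(4)-h'(4)/h(4)$. It is nonzero for large $N$, because $h'(4)/h(4)$ tends to $(m-1)/4\notin\Z$. For large $N$ we also have $h\geq0$ on $Z_r$, so $P(t)>0$ for $t\geq0$.

Write $P=P(0)\prod_iP_i^{e_i}$, with distinct irreducible $P_i\in\Q[t]$ satisfying $P_i(0)=1$. One of them is $1+Ht$. They have no positive root, so their leading coefficients are positive. Add the prime factors of $P(0)$ to $S$. Take $Q$ as in Lemma~\ref{lem:deform} and divisible by the orders of all roots of $C_r$. Let $Q'$ be a multiple of $Q$ such that $P_i(Q's)\in1+Qs\Z[s]$ for all $i$. The product of these polynomials takes the value $1$ at $s=0$, so it has no fixed prime divisor. By Hypothesis H there are arbitrarily large $t=Q's$ for which all the $P_i(t)$ are primes, necessarily congruent to $1$ modulo $Q$. For such $t$, the number $\lambda=\lambda_t$ is $(S,1)$-free.

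Suppose that a self-conjugate prime $\fP$ divides $C_r(\lambda)$. It does not lie over $S$, so it lies over one of the primes $p=P_i(t)$. Since $\lambda^Q\equiv1\pmod\fP$ and $p\equiv1\pmod Q$, the number $\lambda$ is congruent to a rational integer modulo $\fP$. Conjugating this congruence gives $\lambda\equiv\lambda^{-1}\pmod\fP$. So $\fP$ divides $\lambda^2-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\Gamma<\Isom(\HH^n)$ be an arithmetic group of the first type realizing $\Ssq_m$. By Proposition~\ref{prop:lower}, $n\geq2m+2$. Take $L$ from Lemma~\ref{lem:reduce}, let $S$ be the set of primes dividing $2\det L$, and put $r=n+1-2m\geq3$.

For $\lambda\in\Sal_m$, the field $E$ has no real quadratic subfield. Indeed, $K$ has odd degree, so such a subfield would generate $E$ over $K$ and make it totally real. Hence $\OO^+(L)$ realizes every element of $\Sal_m$ that $\Gamma$ realizes. By Proposition~\ref{prop:obstruction}, none of these is $(S,r)$-free.

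Since $|Z_3|=5$, parts (1) and (2) of Proposition~\ref{prop:free} give an $(S,3)$-free element of $\Sal_m$. So if $\Gamma$ realizes $\Sal_m$, then $r\geq4$. This proves $n(m)\geq2m+3$.

If $\lambda$ is $(S,2r)$-free, then $\lambda^2\in\Ssq_m$ is $(S,r)$-free, because $C_r(x^2)$ divides $C_{2r}(x)$. So $\Sal_m$ has no $(S,2r)$-free element. Under Hypothesis H this contradicts Proposition~\ref{prop:free}(3), which proves (2). Unconditionally, Proposition~\ref{prop:free}(1) gives $|Z_{2r}|\geq m$. There are $O(r)$ cyclotomic polynomials of degree at most $2r$ \cite{Ba}, so $|Z_{2r}|=O(r^2)$. As $r\leq2(n-2m)$, we obtain $n\geq2m+c\sqrt m$.
\end{proof}

\end{document}
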